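\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\title{Minimum Cut in $O(m+n\log^3 n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a minimum cut of an undirected graph with $n$ vertices and $m$ weighted edges can be found with high probability in $O(m+n\log^3 n)$ time. This is linear as soon as $m=\Omega(n\log^3 n)$. The best previous high-probability bound is $O(m\log n)$, obtained by repeating the recent constant-probability algorithm of Gholami and Hajiaghayi. Our main ingredient is a structural theorem: every graph has two orders of its vertices such that each cut within a factor $1.02$ of the minimum is an interval in one of them. An algorithmic version of the theorem replaces the $\Theta(\log n)$ trees of Karger's framework by three paths.
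\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected undirected graph with $n$ vertices and $m$ edges of positive weight. The minimum cut problem is to split $V$ into two nonempty sides so that the edges between them have the least possible total weight $\lambda$. We study algorithms that succeed with high probability, that is, with probability $1-n^{-c}$ for any chosen constant $c$. Three lines of work lead to our result.

\medskip\noindent
{\bf The tree-packing approach.}
Karger~\cite{Karger} showed how to sample $O(\log n)$ spanning trees so that, with high probability, one of them has at most two edges in a minimum cut. Searching each tree for the best such cut gave him an $O(m\log^3 n)$ time algorithm. Gawrychowski, Mozes and Weimann~\cite{GMW} reduced the search to $O(m\log n)$ time per tree, and hence the total to $O(m\log^2 n)$. Mukhopadhyay and Nanongkai~\cite{MN} found a different search, based on Monge matrices, which led to the bound $O(m\log n+n^{1+\gamma})$ for every fixed $\gamma>0$~\cite{GMWnote}. Very recently, Gholami and Hajiaghayi~\cite{GH} gave an $O(m)$ time algorithm that succeeds with constant probability. Repeating it gives $O(m\log n)$ time with high probability.\footnote{One version of their preprint has the slightly weaker bound $O(m+n\log^{(h)}n)$ per run, for every fixed $h$. We compare with the stronger bound. Our proofs use neither.} None of these high-probability bounds is linear at any density, because the edges of $G$ are read again for each of $\Theta(\log n)$ trials.

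\medskip\noindent
{\bf The contraction approach.}
One can instead shrink the graph by contracting edges that avoid a minimum cut~\cite{NI,KS}. Kawarabayashi and Thorup~\cite{KT} showed that in a simple unweighted graph all but $\tilde O(n)$ edges can be contracted without losing any nontrivial minimum cut. For such graphs, the random contractions of Ghaffari, Nowicki and Thorup~\cite{GNT}, combined with~\cite{GMW}, give $O(m+n\log^2 n)$ time with high probability. Weighted graphs are different. If we add many chords of tiny weight to a cycle, then $\Theta(n^2)$ cuts are nearly minimum, every edge lies in one of them, and every chord may affect which one is best. The deterministic algorithm for weighted graphs of Henzinger, Li, Rao and Wang~\cite{HLRW} takes $\tilde O(m)$ time.

\medskip\noindent
{\bf The structural approach.}
All minimum cuts are described by a cactus~\cite{DKL}, and all cuts of weight below $6\lambda/5$ by the polygon representation of Bencz\'ur and Goemans~\cite{Benczur,BG}. A polygon places some of the vertices on a circle, but may leave others in its interior. Klein, Olver and Yeoh~\cite{KOY} used polygons to find, in polynomial time, a spanning tree that is thin for all near-minimum cuts. Apers, Gawrychowski and Lee~\cite{AGL}, following~\cite{AL}, computed in near-linear time the partition of $V$ induced by the near-minimum cuts.

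\subsection{Our result and techniques}

We remove the logarithmic factor on $m$ from the high-probability bound.

\begin{theorem}\label{thm:main}
A minimum cut of a weighted graph can be found with high probability in $O(m+n\log^3 n)$ time. More generally, for every $N$ with $\log n\le N\le n$, it can be found with probability at least $1-2^{-N}$ in $O(m+nN^2\log n)$ time.
\end{theorem}

For example, if $m\ge n^{1+\gamma}$ for a fixed $\gamma>0$, then linear time suffices for failure probability $2^{-n^{\gamma/3}}$.

We do sample $\Theta(\log n)$ trees, but we examine them only on a skeleton with $O(n\log n)$ edges. The skeleton cannot tell which near-minimum cut is the true minimum. We use it to merge the trees into a constant number of objects that together capture all these cuts, and only those objects are evaluated on $G$. The following theorem explains why a constant number is enough.

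\begin{theorem}\label{thm:two}
Every weighted graph has two linear orders of its vertices such that each cut of weight at most $1.02\lambda$ has a side that is an interval in one of them.
\end{theorem}

One order is not enough, even if $1.02$ is replaced by any other constant above $1$. Take a cycle of $k$ edges of weight $1/2$, and join a hub to each of its vertices by an edge of weight $1/k$. Then $\lambda=1$, and each pair of consecutive cycle vertices defines a cut of weight $1+2/k$. A single order, closed into a circle, would have to make all these pairs adjacent, leaving no room for the hub.

To prove Theorem~\ref{thm:two}, we run a breadth-first search in the graph whose nodes are the near-minimum cuts and whose edges join crossing cuts. Cuts that are close to each other in this graph fit into one order, and every connected piece of two consecutive layers consists of such cuts. The even layers give one order and the odd layers give the other. The algorithm cannot list all near-minimum cuts. It searches a small family of them whose pairwise intersections give the rest, at the price of a third order. A single sweep over $G$ then finds the best interval in each order.

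Several ingredients are borrowed. Extracting a small generating family from Karger's trees is an idea of~\cite{AL,AGL}, although we need a different family. Breadth-first layers are used in a similar way in coarse geometry, to cover cactus-like spaces by bounded pieces~\cite{FP,BBE}. Our search combines the decreasing-size rule of Dahlhaus~\cite{Dahlhaus} with the consecutive-ones procedure of Fulkerson and Gross~\cite{FG}, both applied to implicitly given sets. The structural results closest to Theorem~\ref{thm:two} are those of~\cite{BG,KOY}; our proof does not use polygons.

\subsection{Sparse graphs}

The result one would most like is $O(m)$ time with high probability for every $m$. We prove this only for $m=\Omega(n\log^3 n)$. Theorem~\ref{thm:main} improves on the $O(m\log n)$ bound of~\cite{GH} whenever $m=\omega(n\log^2 n)$, and does not improve on it for sparser graphs. That range remains open. Like the algorithms of~\cite{Karger,GMW,GH}, ours is Monte Carlo.

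\section{Preliminaries}

As in~\cite{GMW}, we work in the word RAM and each weight is an integer that fits in a word. We assume that parallel edges of $G$ have been merged. We write $w(X,Y)$ for the weight of the edges between disjoint sets $X$ and $Y$, and $d(X)=w(X,V\setminus X)$. We fix a root $r\in V$ and identify a \emph{cut} with its side that avoids $r$.

Throughout, $\eps=1/50$. In a graph with minimum cut $\lambda$, a nonempty set $X\ne V$ is \emph{$\alpha$-light} if $d(X)\le(1+\alpha)\lambda$. It is \emph{light} if it is $\eps$-light. We use the fact that $O(n^{2\beta})$ cuts have weight at most $\beta\lambda$~\cite{KS}.

\subsection{Karger's framework with arborescences}

It is convenient to pack arborescences in place of undirected trees, as Cen et al.~\cite{CLN} do for directed graphs. Then only one of the two types of 2-respecting cuts has to be considered. For a tree $T$ rooted at $r$, let $T_u$ be the set of descendants of $u$, including $u$.

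\begin{definition}[slice]
A \emph{slice} of $T$ is a set of the form $T_u$ or $T_u\setminus T_v$, where $u\ne r$ and $v$ is a proper descendant of $u$.
\end{definition}

\begin{theorem}\label{thm:trees}
Let $\log n\le N\le n$. In $O(m+nN^2\log n)$ time we can construct a connected unweighted multigraph $H$ on $V$ with $O(nN)$ edges, the value of its minimum cut, and $O(N)$ spanning trees rooted at $r$, with the following property. With probability at least $1-2^{-N}$, every cut of weight at most $1.005\lambda$ in $G$ is light in $H$ and is a slice of one of the trees.
\end{theorem}

\begin{proof}
We take $H$ from Lemma~\ref{lem:skeleton} in the appendix. Let $m'=O(nN)$ be its number of edges and $k=O(N)$ its minimum cut. Gabow's algorithm~\cite{Gabow} computes $k$ in $O(km'\log n)$ time.

Replace each edge of $H$ by two opposite arcs. Every cut is entered by at least $k$ arcs, so by Edmonds' theorem~\cite{Edmonds} there are $k$ arc-disjoint spanning arborescences directed away from $r$. We pack approximately, by multiplicative weights~\cite{Young}. Give each arc the cost $1.1^{\ell}$, where the load $\ell$ is the number of arborescences chosen so far that contain it. Choose a cheapest arborescence $t=\lceil 250k\ln(2m')\rceil$ times.

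A cheapest arborescence has at most a $1/k$ fraction of the total cost, so each round multiplies the total cost by at most $1+1/(10k)$. Hence every final load is at most
\[
\frac{\ln(2m')+t/(10k)}{\ln 1.1}\le \frac{1.1\,t}{k}.
\]
In particular the loads are $O(\log n)$, and the costs can be scaled to integers of $O(\log n)$ bits. A round takes $O(m'+n\log n)$ time~\cite{GGST}, so the packing takes $O(nN^2\log n)$ time.

Let $S$ be a light cut of $H$, and let $T$ be a uniformly random one of the $t$ arborescences. The expected number of arcs of $T$ entering $S$ is at most $1.02\cdot1.1=1.122$, and the same holds for arcs leaving $S$. At least one arc always enters. So two or more enter with probability at most $0.122$, and two or more leave with probability at most $0.561$. With probability more than $1/4$, exactly one arc enters and at most one leaves, and then $S$ is a slice of $T$. There are $O(n^3)$ light cuts. Thus $O(N)$ independent choices of $T$ serve all of them with probability at least $1-2^{-N-1}$.
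\end{proof}

\subsection{Data structures}

We use two known structures. The first stores a score at each non-root vertex of a rooted tree. It can add a number to all scores on the path from a vertex to the root, and it can find a minimum score on a vertical path or among the proper descendants of a vertex. Link-cut trees support these operations in $O(\log n)$ amortized time~\cite{ST}; see~\cite[Section 2]{GMW}. The second stores points of an $n\times n$ grid. It supports insertions and deletions in $O(\log n)$ time, and reports the $k$ points of an axis-parallel rectangle in $O(\log n+k)$ time~\cite{Mortensen}.

\subsection{Crossing cuts}

A set $Y$ \emph{splits} $X$ if $X\cap Y$ and $X\setminus Y$ are both nonempty. The sets \emph{cross} if all four corners $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $V\setminus(X\cup Y)$ are nonempty. Crossing and lightness are unchanged by complementing a set. We need two standard facts.

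\begin{itemize}
\item[(F1)] If $X$ is $\alpha$-light, $Y$ is $\beta$-light, $X\cap Y\neq\emptyset$ and $X\cup Y\ne V$, then $X\cap Y$ and $X\cup Y$ are $(\alpha+\beta)$-light. In particular, if $X$ and $Y$ cross then all four corners are $(\alpha+\beta)$-light.
\item[(F2)] If $X$ is $\alpha$-light and $Y$ splits $X$, then $w(X\cap Y,X\setminus Y)\ge(1-\alpha)\lambda/2$.
\end{itemize}
The first follows from $d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y)$. The second follows from the identity $d(X\cap Y)+d(X\setminus Y)=d(X)+2w(X\cap Y,X\setminus Y)$.

A family of cuts may contain repeated members. Its \emph{crossing graph} joins every two members that cross, and the words \emph{connected}, \emph{component} and \emph{distance} refer to this graph. In each component we choose a member of maximum cardinality as the \emph{source}. The \emph{layer} of a member is its distance from the source. The \emph{atoms} of a family are the maximal vertex sets that no member splits. A family is \emph{consecutive} if there is a linear order of $V$ in which every member is an interval.

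\begin{lemma}\label{lem:nosplit}
Let $\cD$ be a connected family of cuts, and let $Q$ be a cut that crosses no member of $\cD$. If some member of $\cD$ has at least $|Q|$ vertices, then no member of $\cD$ splits $Q$.
\end{lemma}

\begin{proof}
Suppose that $D\in\cD$ splits $Q$. The two sets avoid $r$ and do not cross, so $D\subsetneq Q$. A member that crosses $D$ splits $D$, and therefore splits $Q$. By connectivity, all members are proper subsets of $Q$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:glue}
A family of cuts is consecutive if each of its components is consecutive.
\end{lemma}

\begin{proof}
Add the components in nonincreasing order of the cardinality of their sources. We maintain an order of the atoms of the cuts added so far, in which each of these cuts is a union of consecutive atoms. Let $\cK$ be the next component and $U$ the union of its members. By Lemma~\ref{lem:nosplit}, every member of $\cK$ lies inside one current atom. Crossing sets intersect, so all of $U$ lies inside one atom $Z$. Replace $Z$ by the atoms of $\cK$ inside $U$, followed by $Z\setminus U$ if it is nonempty. To order the atoms inside $U$, pick one vertex from each and use an order in which the members of $\cK$ are intervals.
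\end{proof}

\section{Covering the Light Cuts by Intervals}

In this section we prove the following theorem. Applied to the family of all light cuts, its first statement gives Theorem~\ref{thm:two}.

\begin{theorem}\label{thm:layers}
Let $\cC$ be any family of light cuts. The members in even layers form a consecutive family, and so do the members in odd layers. Moreover, for each $c\in\{0,1,2\}$, the members whose layer is not congruent to $c$ modulo $3$ form a consecutive family.
\end{theorem}

Throughout the section the weights are scaled so that $\lambda=1$, and distances are measured in the crossing graph of $\cC$.

\subsection{Cuts at bounded distance}

Let $X\ne V$ be nonempty. A nonempty set $A\subsetneq X$ is an \emph{$\eta$-part} of $X$ if both $A$ and $X\setminus A$ are $\eta$-light.

\begin{lemma}\label{lem:chain}
Let $\eta<1/4$. Every $\eta$-part $A$ of $X$ satisfies $w(A,V\setminus X)\ge(d(X)-\eta)/2$. Moreover, $X$ has a linear order in which every $\eta$-part is a prefix or a suffix.
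\end{lemma}

\begin{proof}
We have $2w(A,V\setminus X)-d(X)=d(A)-d(X\setminus A)\ge-\eta$, which is the first statement. Since $d(X)\ge1>3\eta$, it implies that no three parts are pairwise disjoint.

Next, $2w(A,X\setminus A)=d(A)+d(X\setminus A)-d(X)\le 2+2\eta-d(X)$. If two parts $A$ and $B$ divided $X$ into four nonempty pieces, the values of $d$ on these pieces would sum to at most
\[
d(X)+2w(A,X\setminus A)+2w(B,X\setminus B)\le 4+4\eta-d(X)<4.
\]
This is impossible, so one of the four pieces is always empty.

If there are no parts, any order will do. Otherwise let $A_0$ be an inclusion-minimal part. No part $B$ splits $A_0$, since then $B$ or $X\setminus B$ would be a smaller part inside $A_0$. So for every part $B$, either $B$ or $X\setminus B$ contains $A_0$. If two parts $B,B'\supseteq A_0$ were not nested, we would have $B\cup B'=X$. Then $A_0$, $X\setminus B$ and $X\setminus B'$ would be three disjoint parts. Hence the parts containing $A_0$ form a chain, and we order $X$ so that they are prefixes.
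\end{proof}

\begin{lemma}\label{lem:ball}
For every $X\in\cC$, the members at distance at most $9$ from $X$ form a consecutive family.
\end{lemma}

\begin{proof}
Let $X'=V\setminus X$. Order each of $X$ and $X'$ by Lemma~\ref{lem:chain} with $\eta=10\eps=1/5$.

We first align the two orders. If a light set $S$ crosses $X$, then by (F1) the sets $S\cap X$ and $S\cap X'$ are $2\eps$-parts of $X$ and $X'$. Complementing $S$ if necessary, assume that $S\cap X$ is a suffix of $X$. Suppose there are two such sets $S_1,S_2$ for which $S_1\cap X'$ is a prefix of $X'$ and $S_2\cap X'$ is a suffix. Let $B=S_1\cap S_2\cap X$ and $B'=S_1\cap S_2\cap X'$. The set $B$ is the shorter of two suffixes, so Lemma~\ref{lem:chain} gives
\[
w(B,X')\ge(1-2\eps)/2.
\]
By (F2), each $S_i$ cuts weight at least $(1-\eps)/2$ inside $X$ and at least as much inside $X'$. It therefore cuts at most $2\eps$ between them, and $w(B,X'\setminus S_i)\le2\eps$. If $B'$ is nonempty, then $X'\setminus S_1$ and $X'\setminus S_2$ are disjoint $2\eps$-parts of $X'$, so $w(B',X)\le2\eps$ by Lemma~\ref{lem:chain}. In total $w(B,X')\le 6\eps<(1-2\eps)/2$, a contradiction. Thus, after possibly reversing $X'$, every light set that crosses $X$ is, up to complement, a suffix of $X$ together with a prefix of $X'$.

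Now place $X$ followed by $X'$ around a circle. Call a gap between neighboring vertices \emph{$j$-good} if it is one of the two gaps between $X$ and $X'$, or if it divides $X$ or $X'$ into two $j\eps$-parts. We show by induction on $j\le9$ that every member $S$ at distance $j$ from $X$ is an arc bounded by $(j+1)$-good gaps. This is clear for $j=0$, and was just proved for $j=1$.

Let $j\ge2$. Then $S$ does not cross $X$. Complementing $S$ if necessary, we have $S\subseteq Y$ for some $Y\in\{X,X'\}$. The set $S$ crosses a member at distance $j-1$, which is an arc bounded by $j$-good gaps. One of these two gaps lies in $Y$ between two vertices of $S$. It divides $Y$ into a prefix $P$ and a suffix $P'$, both $j\eps$-parts, and both meeting $S$.

By (F1), the set $P\cup S$ is $(j+1)\eps$-light. So is its complement in $Y$, namely $P'\cap(V\setminus S)$, unless it is empty. Hence $P\cup S$ is either $Y$ or a $(j+1)\eps$-part of $Y$. It contains the first vertex of $Y$ and $(j+1)\eps\le\eta$, so it is a prefix. Symmetrically, $P'\cup S$ is a suffix that is either $Y$ or a $(j+1)\eps$-part. Their intersection is $S$, which completes the induction.

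Finally, open the circle at $r$. No cut contains $r$, so the arcs become intervals.
\end{proof}

\subsection{Consecutive layers}

\begin{lemma}\label{lem:diameter}
Fix a component of $\cC$ and an integer $\ell\ge0$. Let $\cK$ be a component of the family formed by its layers $\ell$ and $\ell+1$. Then some member of $\cC$ is at distance at most $9$ from every member of $\cK$.
\end{lemma}

\begin{proof}
If $\ell\le1$, take the source. Let $\ell\ge2$, and let $U$ be the union of the members of $\cK$. Layers $0,\dots,\ell-2$ form a connected family that contains the source, and none of its members crosses a member of $\cK$. By Lemma~\ref{lem:nosplit} and the connectivity of $\cK$, no cut in these layers splits $U$.

Call a member of layer $\ell-1$ an \emph{entry} if it crosses a member of $\cK$. Every member of $\cK$ is within distance $2$ of an entry. We claim that there are no three entries $M_1,M_2,M_3$ at pairwise distance at least $3$. Suppose that there are.

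Take a shortest path from the source to $M_i$, and let $D_i$ be the member that precedes $M_i$ on it. For $j\ne i$, the cut $M_j$ crosses no member of this path: not $M_i$ or $D_i$, because of the distance, and not an earlier member, because of its layer. By Lemma~\ref{lem:nosplit}, neither $M_i$ nor $D_i$ splits $M_j$. By symmetry, $M_i$ and $M_j$ are equal or disjoint. They are not equal, since $D_i$ crosses only one of them. Replace $D_i$ by its complement if it contains $U$. Now $D_i$ is disjoint from $U$. It is also disjoint from $M_j$, which meets $U$ and is not split by $D_i$. It still crosses $M_i$.

Form an auxiliary graph on the members of $\cK$ and the six sets $M_i,D_i$. Join two sets if they intersect, except that no two of the $D_i$ are joined. This graph is connected, and the only neighbor of $D_i$ is $M_i$. Take a minimal connected induced subgraph containing $D_1,D_2,D_3$. Each of its other nodes is a cut node that separates some of these three leaves. Consequently the subgraph consists of a \emph{center}, which is one node or a triangle, and three paths leading from the center to $D_1,D_2,D_3$.

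Let $Z$ be the union of the sets in the center, and let $F_i$ be the first set after the center on the path to $D_i$. The sets $F_i$ are pairwise nonadjacent, and hence pairwise disjoint. Indeed, the only possible exception is $F_i=D_i$ and $F_j=D_j$, and this would put the disjoint sets $M_i$ and $M_j$ both in the center.

Each $F_i$ meets $Z$, and each has a vertex outside $Z$. If $F_i\neq D_i$, this is because the next set on the path meets $F_i$ and is disjoint from $Z$. If $F_i=D_i$, it is because $D_i$ is not contained in $M_i$ and misses the other sets of the center. So $Z$ splits three disjoint light sets, and (F2) gives $d(Z)\ge3(1-\eps)/2$. But $Z$ is a union of at most three pairwise intersecting light cuts, so (F1) gives $d(Z)\le1+3\eps$. This contradiction proves the claim.

Choose a maximal set of entries at pairwise distance at least $3$. It has at most two elements, and every member of $\cK$ is within distance $4$ of one of them. If one of them serves all of $\cK$, we are done. Otherwise call them $M_1$ and $M_2$. Since $\cK$ is connected, it has crossing members $K_1,K_2$ with $K_i$ within distance $4$ of $M_i$. Every member of $\cK$ is then within distance $9$ of $K_1$.
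\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
Crossing members have layers that differ by at most one. So each component of a family named in the theorem is contained in a family $\cK$ as in Lemma~\ref{lem:diameter}. It is consecutive by Lemma~\ref{lem:ball}, and Lemma~\ref{lem:glue} completes the proof.
\end{proof}

\section{Finding the Orders}

We now make Theorem~\ref{thm:layers} algorithmic. In this section $d$, $w$, $\lambda$ and lightness refer to the skeleton $H$.

\begin{theorem}\label{thm:orders}
Given a connected unweighted multigraph $H$ with $m'=n^{O(1)}$ edges, its minimum cut value $\lambda$, and $s=n^{O(1)}$ spanning trees rooted at $r$, we can find three orders of $V$ such that every light slice of every tree is an interval in one of them. The algorithm is deterministic and takes $O(s(m'\log n+n\log^2 n))$ time.
\end{theorem}

\subsection{Generating the light slices}

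A tree may have $\Theta(n^2)$ light slices. We begin by reducing their number.

\begin{lemma}\label{lem:generate}
Given a tree $T$, in $O(m'\log n+n\log^2 n)$ time we can list $O(n)$ light slices such that every light slice of $T$ is listed or is the intersection of two listed slices that cross.
\end{lemma}

\begin{proof}
Compute $d(T_u)$ for all $u$ in $O(m'+n)$ time~\cite[Lemma 5.1]{Karger}, and list the light sets $T_u$. Call a proper descendant $v$ of $u\neq r$ a \emph{partner} of $u$ if $T_u\setminus T_v$ is light. We have
\begin{equation}\label{eq:slice}
d(T_u\setminus T_v)=d(T_u)+d(T_v)-2w(T_v,V\setminus T_u).
\end{equation}

As in~\cite{MN}, the partners are confined to a few paths. Let $\Delta=d(T_u)$. By~\eqref{eq:slice}, a partner $v$ satisfies $w(T_v,V\setminus T_u)\ge(\Delta-\eps\lambda)/2>\Delta/3$. Sort the $\Delta$ edges leaving $T_u$ by the preorder number of their end in $T_u$. Let $q_1$ and $q_2$ be these ends for the edges of rank $\lceil\Delta/3\rceil$ and $\lceil2\Delta/3\rceil$. The edges with an end in $T_v$ form a contiguous range of more than $\Delta/3$ ranks, so $T_v$ contains $q_1$ or $q_2$. Thus every partner of $u$ lies on the path from $u$ to $q_1$ or on the path from $u$ to $q_2$.

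We list two further kinds of slices $T_u\setminus T_v$:
\begin{enumerate}
\item for each $v$, the slice with the highest $u$ that has $v$ as a partner;
\item for each $u$ and each of its two paths, the slice with the lowest partner $v$ on that path.
\end{enumerate}
Let $S=T_u\setminus T_v$ be light. We have listed a slice $T_{u'}\setminus T_v$ with $u'$ an ancestor of $u$, and a slice $T_u\setminus T_{v'}$ with $v'$ a descendant of $v$. If $u'=u$ or $v'=v$, then $S$ is listed. Otherwise the two slices cross and their intersection is $S$.

To compute the list, we adapt the sweep for descendant edges of~\cite{GMW}. Visit the vertices in preorder. After visiting a vertex, \emph{activate} both ends of every edge whose lowest common ancestor is that vertex. When $u$ is visited, the active ends in $T_u$ are exactly those of the edges leaving $T_u$. Let the score of $v$ be $d(T_v)$ minus twice the number of active ends in $T_v$. An activation changes the scores along one path to the root. By~\eqref{eq:slice}, when $u$ is visited, a proper descendant $v$ is a partner exactly if its score is at most $(1+\eps)\lambda-d(T_u)$.

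For the first kind, when visiting $u$ we repeatedly find the proper descendant $v$ of minimum score. As long as it is a partner, we list $T_u\setminus T_v$ and raise the score of $v$ alone by a prohibitively large amount. Each $v$ is listed at most once, and with the highest possible $u$.

For the second kind we keep a separate, unaltered copy of the scores. We also count the active ends in a balanced tree indexed by preorder, which yields $q_1$ and $q_2$ in $O(\log n)$ time. Binary search with $O(\log n)$ path-minimum and level-ancestor queries finds the lowest partner on each path. Altogether we perform $O(m'+n\log n)$ operations, at $O(\log n)$ amortized time each.
\end{proof}

\subsection{Searching the crossing graph}

Let $\cC$ be the family of the $O(ns)$ slices listed for all the trees. Its crossing graph may be dense, so we explore it by partition refinement. Each member is stored as a union of at most two intervals in the preorder of its own tree. This gives its cardinality, and a membership test, in constant time.

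We maintain a partition of $V$ into \emph{classes}, initially $\{V\}$, and a collection of \emph{waiting} cuts, initially $\cC$. Each waiting cut lies inside one class. The operation $\textsc{refine}(Q)$ replaces every class $C$ that $Q$ splits by $C\cap Q$ and $C\setminus Q$, and returns these classes. It also \emph{releases} the waiting cuts that $Q$ splits, that is, it reports them and removes them from the collection.

\begin{lemma}\label{lem:refine}
Any sequence of $O(ns)$ operations $\textsc{refine}(Q)$ with $Q\in\cC$, interleaved with removals of waiting cuts, takes $O(ns\log^2 n)$ time.
\end{lemma}

\begin{proof}
For each tree, keep every class in a doubly linked list sorted by the preorder of that tree. Store each pair of list neighbors as a point, whose coordinates are the two preorder numbers, in a range-reporting structure for the tree.

In the tree of $Q$, the pairs with exactly one vertex in $Q$ are found by $O(1)$ rectangle queries. A class is split exactly if it owns such a pair. It then owns at most four, and they divide its list into runs that lie alternately inside and outside $Q$. By walking through the inside and outside runs in lockstep, we list the smaller half in time proportional to its size. We \emph{move} its vertices to a new class. In every tree we delete them from the old list, sort them into a new list, and update the affected points. This costs $O(s\log n)$ per moved vertex. A vertex moves at most $\log n$ times and there are fewer than $n$ splits, so the total time is $O(ns\log^2 n)$.

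A waiting cut is split exactly if two of its vertices that are successive within it, in the preorder of its tree, become separated. One of the two must have just moved. All these pairs are neighbors in the preorder, except for at most one pair that joins the two intervals of the cut. We check the exceptional pair whenever one of its vertices moves, which is $O(\log n)$ times per cut. For the other pairs, store each interval $[a,b]$ of a waiting cut as the point $(a,b)$ in a second range-reporting structure for its tree. After a split, for each moved vertex and each tree, test whether a preorder neighbor of the vertex lies in another class. If it does, one rectangle query finds the intervals containing both vertices, and we release their cuts. This also takes $O(ns\log^2 n)$ time in total.
\end{proof}

\begin{lemma}\label{lem:search}
In $O(ns\log^2 n)$ time we can perform a breadth-first search of all components of $\cC$, or of any subfamily, starting each component from a member of maximum cardinality.
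\end{lemma}

\begin{proof}
Remove a waiting cut of maximum cardinality, declare it a source, and put it in a queue. While the queue is nonempty, \emph{process} its first cut $Q$: call $\textsc{refine}(Q)$ and append the released cuts, with layer one more than that of $Q$. When the queue is empty, choose the next source.

It suffices to show that the released cuts are exactly the waiting cuts that cross $Q$. A cut that crosses $Q$ is split by it. Conversely, suppose that $Q$ splits a waiting cut $Q'$. The cuts processed since the last source was chosen, including $Q$, form a connected family, and that source has at least $|Q'|$ vertices. By Lemma~\ref{lem:nosplit}, one of these cuts crosses $Q'$. It must be $Q$, since otherwise $Q'$ would have been released earlier.
\end{proof}

\begin{lemma}\label{lem:order}
Given a consecutive subfamily of $\cC$, in $O(ns\log^2 n)$ time we can find an order in which all its members are intervals.
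\end{lemma}

\begin{proof}
Run the search of Lemma~\ref{lem:search} on the subfamily. It meets the components in the order used in the proof of Lemma~\ref{lem:glue}, and its classes are the atoms of the processed cuts. To carry out that proof, we only need to order the atoms of the current component $\cK$.

Let $Z$ be the class containing all members of $\cK$ when its source is chosen. Let $U$ be the union of the members processed so far. The atoms of these members are the classes inside $U$ and the \emph{outer atom} $V\setminus U$. Since $\cK$ is consecutive, $V$ can be placed on a circle so that all members of $\cK$ are arcs. Fix such a placement for the analysis. We maintain the invariant that the atoms are arcs and that we know their cyclic order up to reflection. This holds after the source is processed, when there are two atoms.

The next cut $Q$ crosses a processed member, so neither $Q$ nor its complement lies inside one atom. Hence an atom $A$ that $Q$ splits has one end of the arc $Q$ in its interior, and the other end is neither in its interior nor on its boundary. It follows that at most two atoms are split, each into two arcs.

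If there are only two atoms $A$ and $A'$, then both are split, and the new cyclic order is $A\cap Q$, $A\setminus Q$, $A'\setminus Q$, $A'\cap Q$. Otherwise each split atom $A$ has a neighbor $A'$ that is not split. The half of $A$ next to $A'$ is $A\cap Q$ if $A'\subseteq Q$, and is $A\setminus Q$ if not. One membership test decides which.

The split atoms inside $U$ are returned by $\textsc{refine}(Q)$. The outer atom contains $r$, so it is split exactly if $Q$ meets the class $Z\setminus U$. This happens if that class is split or if an arbitrary vertex of it lies in $Q$. Thus the cyclic order is updated in constant additional time per cut. When $\cK$ is finished, we open the circle at the outer atom.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Construct $\cC$ by Lemma~\ref{lem:generate} and its layers by Lemma~\ref{lem:search}. For each $c\in\{0,1,2\}$, the members whose layer is not congruent to $c$ modulo $3$ are consecutive by Theorem~\ref{thm:layers}. Find an order for them by Lemma~\ref{lem:order}. Every light slice is a member of $\cC$ or an intersection of two members. Two members rule out at most two values of $c$, so they are both intervals in one of the three orders. Their intersection is an interval in that order too.
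\end{proof}

\section{Finding a Minimum Interval Cut}

It remains to evaluate the orders on $G$, so $d$ and $w$ now refer to $G$ again. The following lemma is a standard use of domination and disjoint sets. A linear-time search for general trees is given in~\cite{GH}, but paths are all we need.

\begin{lemma}\label{lem:sweep}
Given an order of $V$, a cut of minimum weight among its intervals can be found deterministically in $O(m+n\log n)$ time.
\end{lemma}

\begin{proof}
Delete $r$ from the order, which keeps every cut that was an interval an interval. Call the remaining vertices $v_1,\dots,v_{n-1}$. For $j=1,\dots,n-1$ we maintain the values $f(i)=d(\{v_i,\dots,v_j\})$ for $i\le j$, and record their minimum. To pass from $j-1$ to $j$, append $f(j)=0$ and add $d(\{v_j\})$ to all values. Then, for each edge $v_hv_j$ with $1\le h<j$, subtract twice its weight from $f(1),\dots,f(h)$.

Call $i$ a \emph{candidate} if $f(i)<f(i')$ for all $i'<i$. An index that stops being a candidate never becomes one again, since a subtraction that reaches it also reaches all smaller indices. The last candidate has the minimum value. A newly appended index is a candidate, because all earlier values are positive.

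We store the value of the last candidate and the differences between successive candidates. To subtract from $f(1),\dots,f(h)$, find the last candidate $i\le h$. If it is the last candidate of all, update the stored value. Otherwise decrease the difference between $i$ and the next candidate. While that difference is not positive, delete the next candidate and update the stored numbers. Each index is deleted at most once.

To find $i$ in constant time, label each index with the run it belongs to, where a run extends from one candidate up to just before the next. A deletion merges two runs. Relabeling the shorter one takes $O(n\log n)$ time in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:trees}, and then Theorem~\ref{thm:orders} with $m'=O(nN)$ and $s=O(N)$. Since $N\ge\log n$, this takes $O(m+nN^2\log n)$ time. With probability at least $1-2^{-N}$, every cut of weight at most $1.005\lambda$ in $G$, and in particular every minimum cut, is an interval in one of the three orders. Apply Lemma~\ref{lem:sweep} to each order and return the best cut found. Taking $N=\Theta(\log n)$ gives the first statement.
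\end{proof}

\appendix
\section{Constructing the skeleton}

The skeleton is obtained by Karger's sampling~\cite{KargerSampling} from a sparse certificate. We give the details because the right sampling rate must be found without rereading $G$.

\begin{lemma}\label{lem:skeleton}
Let $\log n\le N\le n$. In $O(m+nN\log^2 n)$ time we can construct a connected unweighted multigraph $H$ on $V$ with $O(nN)$ edges such that, with probability at least $1-2^{-N-1}$, every cut of weight at most $1.005\lambda$ in $G$ is light in $H$.
\end{lemma}

\begin{proof}
In $O(m+n\log n)$ time, compute a maximum adjacency order $v_1,\dots,v_n$, in which each $v_j$ maximizes $w(\{v_j\},\{v_1,\dots,v_{j-1}\})$ among the remaining vertices~\cite{NI}. List the edges from each $v_j$ to earlier vertices in the order of their earlier ends, and store the prefix sums of their weights. Regard an edge of weight $x$ as $x$ unit edges, and let $G_\kappa$ keep the first $\kappa$ units of every list. Nagamochi and Ibaraki~\cite{NIsparse,NI} proved that every cut $X$ has weight between $\min\{d(X),\kappa\}$ and $d(X)$ in $G_\kappa$.

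Let $a$ be the least total weight of a list, over $j\ge2$. Every cut contains the whole list of the first vertex on the side opposite to $v_1$, so $a\le\lambda$. If the list of $v_j$ has weight $a$, then $d(\{v_1,\dots,v_{j-1}\})\le na$ by the choice of $v_j$. So $\lambda\le na$.

Let $R=\lceil cN\rceil$ for a large constant $c$. For a power of two $\kappa$, construct $H_\kappa$ as follows. For each vertex, draw $R$ independent uniform integers from $\{1,\dots,\kappa\}$. For each draw, add the unit edge at that position of the vertex's list, if there is one. Using binary search this takes $O(nN\log n)$ time, and $H_\kappa$ has at most $nR$ edges. The size of a cut in $H_\kappa$ is a sum of independent indicators, whose mean is $R/\kappa$ times the weight of the cut in $G_\kappa$.

Start with the least power of two $\kappa\ge na$, and halve it repeatedly as long as $\kappa\ge a$. For each value, Matula's linear-time algorithm~\cite{Matula} returns a number between the minimum cut of $H_\kappa$ and three times that minimum. Output the first $H_\kappa$ for which this number is at least $R/4$. If there is none, output any spanning tree. Only $O(\log n)$ values are tried, which gives the time bound.

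If $\kappa>16\lambda$, a fixed minimum cut of $G$ has mean size below $R/16$ in $H_\kappa$. By a Chernoff bound its size is below $R/12$ except with probability $e^{-\Omega(R)}$, and then the search does not stop at $\kappa$.

If $\lambda\le\kappa\le16\lambda$, the minimum cut of $G_\kappa$ is $\lambda$. A cut of weight $\beta\lambda$ in $G_\kappa$ has mean size at least $\beta R/16$, so it deviates from its mean by more than a $1/200$ fraction with probability $e^{-\Omega(\beta R)}$. There are $O(n^{2\beta})$ cuts of weight at most $\beta\lambda$, so no cut deviates by that much except with probability $e^{-\Omega(R)}$.

For large $c$, all these events hold together with probability at least $1-2^{-N-1}$. The search then stops at the latest at the value $\kappa\in[\lambda,2\lambda)$, where all cuts have size at least $0.995R/2$. So it stops at some $\kappa\in[\lambda,16\lambda]$. The minimum cut of $H$ is at least $0.995\lambda R/\kappa$, and a cut of weight at most $1.005\lambda$ in $G$ has size at most $1.005^2\lambda R/\kappa$ in $H$. The ratio of these two numbers is below $1.02$.
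\end{proof}

\end{document}
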